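\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Fock Space Dynamics from Unitary Group Integrals]{Fock Space Dynamics from Unitary Group Integrals for Minimizers of the Causal Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\Hf}{\mathscr{H}^{\mathrm{f}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
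\newcommand{\T}{\mathscr{T}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
The localized refined quantum state of a causal fermion system is computed rigorously for laboratories made of small separated regions, using the exact causal Lagrangian and the regularized Dirac sea as the vacuum. The double integral over the unitary group concentrates on two independent local $\U(2)$ gauge groups, which turn it into a sum over closed paths. It follows that every continuous family of number-conserving states of finitely many Dirac modes is approximated by the quantum state of a smooth critical point of the causal action. This critical point is a global minimizer if the boundedness parameter is at least~$5/4$. An interacting Schr\"odinger evolution requires only polynomially many regions. Non-unitary families occur as well, so that the causal action principle by itself does not impose an evolution law on this quantum state.
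\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview of Main Results}
A \emph{causal fermion system} describes spacetime and matter by a measure on a set of linear operators on a Hilbert space~$\H$. Its physical equations come from the \emph{causal action principle}~\cite{cfs}. A central aim of the theory is to recover quantum field theory. To this end, Finster and Kamran~\cite{FK} assigned a quantum state to an interacting measure~$\tilde\rho$ by comparing it with the vacuum and averaging over all identifications of the two Hilbert spaces. Finster, Kamran and Reintjes~\cite{FKR} singled out the \emph{localized refined pre-state} as the version suitable for entanglement. On the fermionic Fock space it is given by
\begin{equation}\label{sigma}
\sigma^t_V=\frac1Z\fint_{\U(\H)}dU_<\fint_{\U(\H)}dU_>\; e^{\alpha N\,\T^t_V(U_<,U_>)}\;|\Phi^>\ra\la\Phi^<| \:.
\end{equation}
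Here $N=\dim\H$, the functional $\T^t_V$ compares the two spacetimes in a laboratory~$V$ at time~$t$, and $\Phi^<,\Phi^>$ are Hartree-Fock vectors built from derivatives of a surface layer integral (see Section~\ref{secstate}).

In~\cite{FKR} it is argued that the saddle points of~\eqref{sigma} have a phase freedom, separately for bra and ket, and that this freedom can encode general entangled states. The argument replaces the Dirac sea by a model of wave packets with disjoint supports, and it does not construct a solution of the physical equations having an entangled state. The \emph{dynamics} of the state is named there as the main missing ingredient. In the later papers~\cite{DFKR1,DFKR2}, perturbative Fock space dynamics is obtained by other methods, under additional assumptions on stochastic background fields and dephasing. Its relation to~\eqref{sigma} is left open in~\cite{DFKR1}. Two questions thus remain. Which states does~\eqref{sigma} produce for solutions of the causal action principle? And how can these states evolve in time?

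We answer both questions for finitely many fermionic modes, given freedom in the choice of the laboratory. The vacuum is the Dirac sea on a spatial torus, regularized on the length scale~$\varepsilon$, so that $N\asymp\varepsilon^{-3}$. Let $\h_0$ be the space of all Dirac solutions with spatial momenta in a finite set~$K$, and $n=\dim\h_0$. By $\kappa\geq0$ we denote the parameter of the boundedness constraint.

\begin{Thm}\label{thmmain}
Let $\sigma(t)$, $t\in[0,T]$, be a continuous family of density operators on the Fock space over~$\h_0$ which commute with the particle number, and let $\delta>0$. There are finite-dimensional spaces $\Hf\subset\h$ of occupied and of observed Dirac solutions, containing respectively the negative-energy part of~$\h_0$ and all of~$\h_0$, such that the following holds. For every sufficiently small~$\varepsilon$ there are a coupling~$\alpha>0$, a laboratory~$V$ consisting of finitely many cubes, and a measure~$\tilde\rho$ with these properties:
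\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The support of $\tilde\rho$ is a smoothly embedded time slab of the spacetime cylinder, on which $\tilde\rho$ has a smooth positive density.
\item The measure $\tilde\rho$ is a critical point of the causal action. If $\kappa\geq5/4$, it is a global minimizer.
\item The restriction of $\sigma^t_V$ to the observables of~$\h_0$ differs from $\sigma(t)$ by less than~$\delta$ in trace norm, for all $t\in[0,T]$ outside a set of measure less than~$\delta$.
\end{enumerate}
\end{Thm}

In this generality, the construction stores the family~$\sigma(t)$ in the measure. For physical evolutions this is unnecessary, because the group integral solves the many-body Schr\"odinger equation by itself.

\begin{Thm}\label{thmdyn}
Suppose that $\sigma(t)$ is the projection onto $e^{-itH}(u_1\wedge\dots\wedge u_k)$, where $u_1,\dots,u_k\in\h_0$ are orthonormal and
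\[ H=\sum_i H^{(1)}_i+\sum_{i<j}H^{(2)}_{ij}\,,\qquad \|H^{(1)}\|,\,\|H^{(2)}\|\leq1\:, \]
is any Hamiltonian with one- and two-particle terms. Then, in Theorem~\ref{thmmain}, the number of cubes and the dimension of~$\h$ can be bounded by a polynomial in $n$, $T$ and~$1/\delta$. The laboratory part of~$\tilde\rho$ is formed of one block containing the $u_i$, one block for each time step containing the matrix elements of~$H$, and a final block independent of both.
\end{Thm}

Thus entanglement and non-perturbative interacting dynamics both occur for minimizers. On the other hand, the family in Theorem~\ref{thmmain} is arbitrary. A pure state may become mixed, and two families may agree up to some time and become orthogonal later. Hence no evolution law for~\eqref{sigma}, linear or not, with or without memory, holds for all critical measures and all laboratories. A derivation of unitary dynamics needs further assumptions, such as those made in~\cite{DFKR1}.

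Both theorems rest on an explicit limit formula (Theorem~\ref{thmgauge}). It shows that the phase freedom proposed in~\cite{FKR} is present for the actual Dirac sea, in a non-abelian form. At each of $d$ separated spacetime points, bra and ket acquire independent Haar distributed matrices $g_j\in\U(2)$, and the state converges to the projection onto
\begin{equation}\label{Phi}
\Phi(M)=\fint_{\U(2)^d}\psi_1(g)\wedge\dots\wedge\psi_f(g)\,dg\:,\qquad
\psi_\ell(g)=\sum_{j,k=1}^d M_{jk}\,J_j^*\,g_j^{-1}g_k\,J_k\,e_\ell\:.
\end{equation}
Here $e_1,\dots,e_f$ is an orthonormal basis of~$\Hf$, the map $J_j$ evaluates two spinor components at the $j$-th point, and the matrix~$M$ is read off from~$\tilde\rho$.

The scope of these results is limited in the following ways. The laboratory is not a macroscopic box, and the size of its cubes is chosen after~$\varepsilon$. The coupling grows with~$N$, and no rate of convergence in~$\varepsilon$ is claimed. The measure~$\tilde\rho$ is supported on operators of rank two and is not a small perturbation of the Dirac sea. For the small values of~$\kappa$ expected in physics we prove criticality, but not minimality. Bosonic fields stay in their vacuum state (Remark~\ref{rembose}).

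Several ideas used here have predecessors. Interacting fermions were described by coherent averages of Hartree-Fock states in~\cite{JCLG}, and determinants with auxiliary fermions are known to represent arbitrary wave functions~\cite{RCGS}. The translation of formulas into paths goes back to Valiant~\cite{valiant}. Our minimality proof is a variant of the Welch bound~\cite{welch}. Arguments of this kind were applied to causal variational principles in~\cite{FS,BGMPV}.

Section~\ref{secprelim} fixes the setting. The group integrals are computed in Section~\ref{secgroup}, and the resulting gauge average is evaluated in Section~\ref{secpaths}. Section~\ref{secmin} extends the laboratory to a solution of the causal action principle, and Section~\ref{secdyn} completes the proofs.

\section{Preliminaries}\label{secprelim}
\subsection{The Causal Action Principle}
Let $\F$ be the set of symmetric operators on~$\H$ with at most two positive and at most two negative eigenvalues. Denoting the non-trivial eigenvalues of~$xy$ by $\lambda_1,\dots,\lambda_4$, the \emph{spectral weight} is $|xy|=\sum_i|\lambda_i|$, and the \emph{Lagrangian} is
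\begin{equation}\label{L}
\L(x,y)=\frac18\sum_{i,j}\big(|\lambda_i|-|\lambda_j|\big)^2+\kappa\,|xy|^2=\sum_i|\lambda_i|^2+b\,|xy|^2\:,\qquad b:=\kappa-\frac14\:.
\end{equation}
The causal action principle, in the reduced form of~\cite[Section~2.1]{DFKR1}, is to minimize $\Sact(\rho)=\iint\L\,d\rho\,d\rho$ among probability measures on~$\F$ with $\int\tr x\,d\rho=1$. We call $\rho$ \emph{critical} if the function $y\mapsto\int\L(x,y)\,d\rho(x)$ is constant on the support of~$\rho$ and stationary there under variations of~$y$ preserving its rank and trace. These are the restricted Euler-Lagrange equations of~\cite[Section~2.1]{FKR} for the corresponding test jets.

\subsection{The Regularized Dirac Sea}
We consider the Dirac equation of mass $m>0$ on the cylinder $\R\times\R^3/(2L\Z)^3$, with $\gamma^0=\mathrm{diag}(1,1,-1,-1)$ and the usual scalar product of solutions. Put $\omega=\sqrt{|\vec k|^2+m^2}$, and let $\H$ be the span of the negative-energy plane waves with $\omega\leq1/\varepsilon$. Fix a real $\chi\in C_0^\infty((-1,1))$ with $\chi(0)=1$. The operator $\Psi(p):\H\to\C^4$ multiplies each plane wave by $\chi(\varepsilon\omega)$ and evaluates it at the point~$p$. The vacuum measure~$\rho$ is the push-forward of the volume measure under
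\[ F(p)=-\Psi(p)^\dagger\gamma^0\,\Psi(p)\in\F\:, \]
where $\dagger$ refers to the standard scalar product of~$\C^4$. Two distinct points with difference $(t,\vec x)$ are \emph{non-lightlike} if $|t|\neq|\vec x+\vec z|$ for all $\vec z\in(2L\Z)^3$.

\begin{Lemma}\label{lemmasea}
There are numbers $\nu\asymp N\asymp\varepsilon^{-3}$ and $\theta\asymp\varepsilon$ and isometries $\iota_\pm(p):\C^2\to\H$ with orthogonal ranges such that the lower and upper components of~$\Psi(p)$ are $\sqrt\nu\,\iota_+^*$ and $\sqrt{\nu(1-\theta)}\,\iota_-^*$. In particular,
\[ F(p)=\nu\,\big(\iota_+\iota_+^*-(1-\theta)\,\iota_-\iota_-^*\big)\:. \]
For fixed non-lightlike points $p,p'$ we have $\|\iota_s(p)^*\iota_{s'}(p')\|\leq C/N$.
\end{Lemma}
\begin{proof}
With $\Pi_-(\vec k)=\frac12\big(1-(\vec\alpha\cdot\vec k+\gamma^0m)/\omega\big)$ and $p-p'=(t,\vec x)$,
\[ \Psi(p)\Psi(p')^\dagger=(2L)^{-3}\sum_{\vec k}\chi(\varepsilon\omega)^2\,\Pi_-(\vec k)\,e^{i\omega t+i\vec k\cdot\vec x}\:. \]
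For $p=p'$ the terms odd in~$\vec k$ cancel. This leaves a diagonal matrix with entries $(2L)^{-3}\sum\frac12\chi^2\,(1\pm m/\omega)$, where the plus sign belongs to the lower components. The first assertion follows.

For the second, it suffices to bound the sum uniformly in~$\varepsilon$. Poisson summation turns it into a sum over $\vec z\in(2L\Z)^3$ of integrals with phase $\omega t+\vec k\cdot(\vec x+\vec z)$. The amplitude is a symbol of order zero, uniformly in~$\varepsilon$. The gradient of the phase has length at least $c\,(1+|\vec z|)$, except on a compact set of momenta for finitely many~$\vec z$. Four integrations by parts bound each integral by $C(1+|\vec z|)^{-4}$, which is summable.
\end{proof}

\subsection{The Localized Refined Pre-State}\label{secstate}
We recall the definition from~\cite[Sections~2.2 and~6.6]{FKR}. Both spacetimes are parametrized by points of the cylinder. This identifies them and provides the time function. Integrals over~$x$ and~$y$ are taken with respect to~$\tilde\rho$ and~$\rho$, with the parameters restricted to the laboratory~$V$. A point lies in the \emph{past} if its time is at most~$t$, and otherwise in the \emph{future}. Set $\epsilon^t(x,y)=1$ if $x$ lies in the past and $y$ in the future, $\epsilon^t=-1$ in the opposite case, and $\epsilon^t=0$ if both lie on the same side. Then
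\[ \T^t_V=\iint_{\{\epsilon^t=0\}}\big|x\,U_>\,y\,U_<^{-1}\big|^2\,d\tilde\rho(x)\,d\rho(y)\:. \]
The localized surface layer integral is $\iint\epsilon^t\,\L(x,U_>\,y\,U_<^{-1})\,d\tilde\rho\,d\rho$.

The definition also involves a low-energy space $\Hf\subset\H$, which is left unspecified in~\cite{FKR}, and its extension $\h\supset\Hf$. For the Dirac vacuum, we take for~$\h$ a finite sum of plane wave solutions spanning a finite-dimensional space, with the usual scalar product. Both spaces are independent of~$\varepsilon$. Let $e_1,\dots,e_f$ be an orthonormal basis of~$\Hf$. For $\phi\in\h$ one varies either factor of $y=F(p)$,
\[ \delta^>y=-|e_\ell\ra\,\phi(p)^\dagger\gamma^0\,\Psi(p)\:,\qquad \delta^<y=-\Psi(p)^\dagger\gamma^0\,\phi(p)\,\la e_\ell|\:. \]
Writing $\partial\L$ for the complex-linear part of the derivative of $\L(x,U_>\,y\,U_<^{-1})$ in~$y$, the \emph{insertions} $\psi^>_\ell,\psi^<_\ell\in\h$ are defined by
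\begin{equation}\label{insert}
\la\phi|\psi^>_\ell\ra=\iint\epsilon^t\,\partial\L[\delta^>y]\,d\tilde\rho\,d\rho\:,\qquad
\la\psi^<_\ell|\phi\ra=\iint\epsilon^t\,\partial\L[\delta^<y]\,d\tilde\rho\,d\rho\:.
\end{equation}
The operator $\sigma^t_V$ on $\Lambda^f\h$ is given by~\eqref{sigma}, where $\Phi^\gtrless=\psi^\gtrless_1\wedge\dots\wedge\psi^\gtrless_f$ and $Z$ normalizes the trace to one.

\subsection{The Lagrangian for Points of Rank Two}
Let $x=\zeta\zeta^*$ with an isometry $\zeta:\C^2\to\H$. The non-zero eigenvalues of $xU_>yU_<^{-1}$ are those of the $2\times2$ matrix $\Lambda=\zeta^*U_>\,y\,U_<^{-1}\zeta$. We write $|\Lambda|$ and $\L(\Lambda)$ for its spectral weight and Lagrangian. We have
\[ |\lambda_1|^2+|\lambda_2|^2=\tfrac12|\tr\Lambda|^2+\tfrac12\big|(\tr\Lambda)^2-4\det\Lambda\big|\:,\qquad|\lambda_1\lambda_2|=|\det\Lambda|\:. \]
Therefore $|\Lambda|^2$ and $\L(\Lambda)$ are linear combinations of absolute values of quadratic forms. They are locally Lipschitz, and smooth where the eigenvalues are distinct and non-zero. At such points,
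\begin{equation}\label{dLbound}
\big|\partial\L(\Lambda)[\dot\Lambda]\big|\leq C\,\|\Lambda\|\,\|\dot\Lambda\|\:.
\end{equation}
For fixed~$x$ and $y=F(p)$, the exceptional pairs $(U_<,U_>)$ form a proper real-analytic subset. Hence~\eqref{insert} is defined almost everywhere. If in addition $|\lambda_1|=|\lambda_2|$, differentiating~\eqref{L} gives
\begin{equation}\label{dL}
\partial\L(\Lambda)[\dot\Lambda]=(1+2b)\sum_i\overline{\lambda_i}\,\dot\lambda_i=(1+2b)\,|\det\Lambda|\,\tr\big(\Lambda^{-1}\dot\Lambda\big)\:,
\end{equation}
where $1+2b>0$.

\section{Computation of the Integrals over the Unitary Group}\label{secgroup}
\subsection{Discrete Laboratories}
In this section both measures are finite sums of point masses in the laboratory. Smooth measures will be obtained from them in Section~\ref{secmin}.

We choose pairwise non-lightlike points $p_j=(t_j,\vec x_j)$, $j=1,\dots,d$, called \emph{detectors}. The vacuum has the point $F(p_j)$ with weight~$w_j$, where $w_1>\dots>w_d>0$. Each detector has a \emph{type} $s_j=\pm$. The map $J_j:\h\to\C^2$ evaluates the lower components at~$p_j$ if $s_j=+$, and the upper components if $s_j=-$.

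Let $M$ be a complex $d\times d$ matrix with $M_{jk}=0$ whenever $t_j=t_k$, and let $0<\tau<1$. Choose isometries $\xi_{js}:\C^2\to\H$ with mutually orthogonal ranges. The interacting laboratory consists of two kinds of points.
\begin{itemize}[leftmargin=2em]
\item For every $j$ and $s=\pm$ there is an \emph{anchor} $\xi_{js}\xi_{js}^*$ at time~$t_j$ with weight~$v_{js}$, where $v_{1+}>v_{1-}>v_{2+}>\dots>v_{d-}>0$.
\item For every $M_{jk}\neq0$ there is a \emph{link} $\zeta\zeta^*$ at time~$t_k$ with weight $N^{-2}c_{jk}$. Here
\[ \zeta=u\,\xi_{js_j}+u'\,\xi_{ks_k}\:,\qquad|u|=\tau\:,\quad u'=\sqrt{1-\tau^2}\:, \]
and $c_{jk}>0$ and the phase of~$u$ are determined by
\begin{equation}\label{cjk}
\sign(t_j-t_k)\;w_j\,c_{jk}\,\tau^2\,u\,u'=M_{jk}\:.
\end{equation}
\end{itemize}
Let $M^t$ be obtained from~$M$ by keeping only the entries for which $t_j$ and~$t_k$ lie on opposite sides of~$t$. Let $M^{t,\tau}$ be $M^t$ with the diagonal entries
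\[ M^{t,\tau}_{jj}=\frac{\tau}{\sqrt{1-\tau^2}}\sum_k\sign(t_j-t_k)\,|M^t_{jk}|\:. \]
Thus $M^{t,\tau}\to M^t$ as $\tau\to0$.

\begin{Thm}\label{thmgauge}
Choose $\alpha=\nu^{-2}N^{3/2}$, and suppose that the vector $\Phi=\Phi(M^{t,\tau})$ in~\eqref{Phi} is non-zero. Then $Z\neq0$ for small~$\varepsilon$, and
\[ \lim_{\varepsilon\searrow0}\sigma^t_V=\frac{|\Phi\ra\la\Phi|}{\|\Phi\|^2}\:. \]
\end{Thm}

The proof occupies the rest of this section. Constants may depend on all the data above, but not on~$\varepsilon$, which is assumed to be small. We label anchors by $i=(j,s)$, put $j(i)=j$ and $\iota_i=\iota_s(p_j)$, and set $q_i=1$ for $s=+$ and $q_i=1-\theta$ for $s=-$. Let $y_j=F(p_j)/\nu$, and let $P_j$ project onto its range. The exponent in~\eqref{sigma} equals $N^{5/2}S$ with $S=\T^t_V/\nu^2$. It depends only on
\[ A_i=\xi_i^*\,U_>\qquad\text{and}\qquad B_i=\xi_i^*\,U_<\:. \]
Stacking the $A_i$ gives a $4d\times N$ matrix~$A$ with orthonormal rows, and likewise for~$B$. We set
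\[ \Lambda_{ij}=A_i\,y_j\,B_i^*\:,\qquad\Lambda_i=\Lambda_{i\,j(i)}\:,\qquad S_0=4\sum_iv_i\,w_{j(i)}\,q_i^2\:. \]

\subsection{The Maxima of the Exponent}
The spectral weight is bounded by the trace norm. Denoting the Hilbert-Schmidt norm by~$\|.\|_2$ and the operator absolute value of~$y_j$ by~$[y_j]$, we obtain
\[ |\Lambda_{ij}|^2\leq4\,\pi_{ij}(A)\,\pi_{ij}(B)\qquad\text{with}\qquad\pi_{ij}(A)=\tfrac12\big\|A_i\,[y_j]^{1/2}\big\|_2^2\in[0,1]\:. \]
Consequently,
\begin{equation}\label{SE}
S\leq\tfrac12\big(E(A)+E(B)\big)+CN^{-2}\qquad\text{with}\qquad E=4\sum_{i,j}v_i\,w_j\,\pi_{ij}^2\:.
\end{equation}
To measure the distance from the maximum we introduce
\[ r_i=\tfrac12\big\|A_i(1-P_{j(i)})\big\|_2^2\:,\quad m^j_{ss'}=\tfrac12\big\|A_{js}\,\iota_{js'}\big\|_2^2\:,\quad D(A)=\sum_ir_i+\theta\sum_jm^j_{+-}\:. \]

\begin{Lemma}\label{lemmamax}
There are $c,C>0$ such that $E(A)\leq S_0-c\,D(A)+CN^{-4}$ for all~$A$.
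\end{Lemma}
\begin{proof}
By Lemma~\ref{lemmasea}, $\sum_j\pi_{ij}\leq\|\sum_jP_j\|\leq1+C/N$. Moreover, $\sum_i\pi_{ij}\leq\frac12\tr[y_j]\leq2$. Consider the linear function $\sum v_iw_j\pi_{ij}$ on the polytope of non-negative matrices with row sums at most one and column sums at most two. Order the anchors by decreasing weight. By Abel summation, this function is a combination with positive coefficients of the partial sums $\sum_{i\leq a,\,j\leq a'}\pi_{ij}\leq\min(a,2a')$. Its unique maximizer is therefore $\pi_{ij}=\delta_{j\,j(i)}$.

Now $\pi_{ij}^2\leq\pi_{ij}$, $\pi_{i\,j(i)}\leq1-r_i$ and $\theta\to0$. By compactness, for every $r_0>0$ there is $c_0>0$ such that $E\leq S_0-c_0$ as soon as some $r_i>r_0$. Since $D$ is bounded, we may assume that all $r_i\leq r_0$, with $r_0$ as small as we like.

For $j\neq j(i)$, Lemma~\ref{lemmasea} gives $\pi_{ij}\leq2r_i+CN^{-2}$. These terms contribute at most $Cr_0\sum r_i+CN^{-4}$ to~$E$. For the remaining terms we fix~$j$ and omit it from the notation. We have $m_{s+}+m_{s-}=1-r_s$ and $m_{++}+m_{-+}\leq1$, whence
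\begin{equation}\label{mm}
m_{-+}\leq r_++m_{+-}\:.
\end{equation}
Put $\theta'=1-(1-\theta)^2\geq\theta$. Since $\pi_s=m_{s+}+(1-\theta)\,m_{s-}$, the Schwarz inequality gives $\pi_s^2\leq m_{s+}+(1-\theta')\,m_{s-}$. Together with~\eqref{mm}, this yields
\begin{align*}
v_+\pi_+^2+v_-\pi_-^2\leq\;&v_++(1-\theta')\,v_--(v_+-\theta'v_-)\,r_+\\
&-(1-\theta')\,v_-\,r_--\theta'\,(v_+-v_-)\,m_{+-}\:.
\end{align*}
We multiply by~$4w_j$, sum over~$j$, and choose $r_0$ small.
\end{proof}

From now on let $\Delta=N^{-7/5}$. We compare $S$ with
\[ S^\flat=4\sum_iv_i\,w_{j(i)}\,|\det\Lambda_i|\leq S\:. \]

\begin{Lemma}\label{lemmanear}
The following holds uniformly on the set $\{S\geq S_0-\Delta\}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $\|A_i(1-P_{j(i)})\|\leq C\sqrt\Delta$, and $\|A_iP_j\|\leq C\sqrt\Delta$ for $j\neq j(i)$.
\item $A_iP_{j(i)}=g_i^>\iota_i^*+o(1)$, where $g_i^>\in\U(2)$ is the unitary factor in the polar decomposition of~$A_i\iota_i$.
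\item $S=S^\flat+C_\varepsilon N^{-2}+O(N^{-27/10})$, where $C_\varepsilon$ is bounded and independent of~$A,B$.
\end{enumerate}
Statements \textup{(i)} and \textup{(ii)} also hold for~$B$, with matrices $g_i^<\in\U(2)$.
\end{Lemma}
\begin{proof}
By~\eqref{SE} and Lemma~\ref{lemmamax}, $D(A)+D(B)\leq C\Delta$. This gives~(i). As $\Delta/\theta\to0$, it also gives $m^j_{+-}\to0$ and, by~\eqref{mm}, $m^j_{-+}\to0$. This proves~(ii).

The terms $\Lambda_{ij}$ with $j\neq j(i)$ contribute $O(\Delta^2)$ to~$S$, and the links contribute $O(N^{-2})$. Next, $\|\Lambda_i\|\leq q_i+C\Delta$. This is clear for $s=+$. For $s=-$ it follows from
\[ \big\|A_i\,[y_j]^{1/2}\big\|^2\leq1-\theta+2\theta\,m^j_{-+}\leq q_i+C\Delta \]
and the same bound for~$B$. Since $S\geq S_0-\Delta$, we conclude that $|\Lambda_i|\geq2q_i-C\Delta$ for every~$i$. Both eigenvalues of~$\Lambda_i$ thus have modulus $q_i+O(\Delta)$, and
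\[ |\Lambda_i|^2-4\,|\det\Lambda_i|=\big(|\lambda_1|-|\lambda_2|\big)^2=O(\Delta^2)\:. \]
Finally, consider a link formed of the anchors $i$ and~$i'$. By~(i), its matrices with $y_{j(i)}$ and $y_{j(i')}$ are $\tau^2\Lambda_i+O(\sqrt\Delta)$ and $(1-\tau^2)\Lambda_{i'}+O(\sqrt\Delta)$, and all its other matrices are $O(\Delta)$. As $|\Lambda|^2$ is locally Lipschitz, the links contribute $N^{-2}(C_\varepsilon+O(\sqrt\Delta))$. This proves~(iii).
\end{proof}

\subsection{The Local Gauge Group}
Let $\mu$ be the probability measure on $\U(\H)\times\U(\H)$ with density proportional to $\exp(N^{5/2}S)$. Set $\G=\{S^\flat\geq S_0-\Delta\}$. Lemma~\ref{lemmanear} applies on~$\G$, because $S\geq S^\flat$.

\begin{Lemma}\label{lemmahaar}
The complement of~$\G$ has measure at most~$e^{-N}$. On~$\G$, the joint distribution of the matrices $g_i^>$ and $g_i^<$ converges in total variation to the Haar measure on $\U(2)^{4d}$.
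\end{Lemma}
\begin{proof}
Combine the $\iota_i$ into a map $\iota:\C^{4d}\to\H$. Then $\iota^*\iota=1+O(1/N)$, and the error has vanishing diagonal $4\times4$ blocks. The matrix $A^0=(\iota^*\iota)^{-1/2}\iota^*$ has orthonormal rows, and the diagonal blocks of $A^0\iota=(\iota^*\iota)^{1/2}$ are $1+O(N^{-2})$. Hence $S^\flat\geq S_0-CN^{-2}$ whenever $A$ and $B$ lie within distance $N^{-2}$ of~$A^0$ in the operator norm.

The matrices with orthonormal rows lie in the unit ball of a normed space of real dimension~$8dN$. They can therefore be covered by $(3N^2)^{8dN}$ balls of radius~$N^{-2}$ centered at such matrices. By unitary invariance, all these balls have the same Haar measure. It follows that
\[ \fint\!\!\fint e^{N^{5/2}S}\geq\exp\big(N^{5/2}S_0-CN\log N\big)\:. \]
Since $N^{5/2}\Delta=N^{11/10}$, the set $\{S<S_0-\Delta/2\}$ has $\mu$-measure at most~$e^{-N}$. By Lemma~\ref{lemmanear}(iii), its complement is contained in~$\G$.

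The same statement shows that, on~$\G$, the density of~$\mu$ is a constant multiple of $\exp(N^{5/2}S^\flat)\,(1+O(N^{-1/5}))$. Now multiply $U_>$ and $U_<$ from the left by independent unitary operators acting on the ranges of the~$\xi_i$. This transforms $A_i\to k_i^>A_i$ and $B_i\to k_i^<B_i$ with arbitrary $k_i^\gtrless\in\U(2)$. It preserves the Haar measure, the function~$S^\flat$ and the set~$\G$, and it maps $g_i^\gtrless$ to $k_i^\gtrless g_i^\gtrless$. For the density $\exp(N^{5/2}S^\flat)$ on~$\G$, the matrices $g_i^\gtrless$ are thus exactly Haar distributed.
\end{proof}

\subsection{Computation of the Insertions}
\begin{proof}[Proof of Theorem~\ref{thmgauge}]
Consider an interacting point $\zeta\zeta^*$ and a detector~$j$ on the opposite side of~$t$. With $\hat A=\zeta^*U_>$ and $\hat B=\zeta^*U_<$, the relevant matrix and its variation under~$\delta^>y$ are
\[ \Lambda=\nu\,\hat A\,y_j\,\hat B^*\:,\qquad\dot\Lambda=\big(\hat Ae_\ell\big)\,\big(-\phi(p_j)^\dagger\gamma^0\,\Psi(p_j)\,\hat B^*\big)\:. \]
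We work on~$\G$ and abbreviate $g_j=g_{js_j}$. Note that $\Psi(p_j)e_\ell\to e_\ell(p_j)$, so that $\|P_je_\ell\|\leq C\nu^{-1/2}$. As $\sqrt\Delta=o(\nu^{-1/2})$, Lemma~\ref{lemmanear} gives $\|\hat Ae_\ell\|\leq C\nu^{-1/2}$.

Suppose first that $\zeta$ has no component along the anchors of~$j$. Then $\hat AP_j$ and $\hat BP_j$ are $O(\sqrt\Delta)$, and~\eqref{dLbound} yields
\[ \partial\L[\delta^>y]=O\big(\nu\,\Delta^{3/2}\big)=o\big(\nu N^{-2}\big)\:. \]
This covers all anchors, since the anchors of~$j$ lie on the same side as~$j$. For the same reason, the links belonging to entries~$M_{kj}$ do not occur.

It remains to treat the link belonging to an entry $M^t_{jk}\neq0$. By Lemmas~\ref{lemmasea} and~\ref{lemmanear},
\begin{align*}
\Lambda&=s_j\,\nu\,\tau^2\,\big(g_j^>(g_j^<)^{-1}+o(1)\big)\:,\\
\hat Ae_\ell&=\nu^{-1/2}\,\big(\overline u\,g_j^>J_je_\ell+u'\,g_k^>J_ke_\ell+o(1)\big)\:,\\
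-\phi(p_j)^\dagger\gamma^0\Psi(p_j)\hat B^*&=s_j\,\nu^{1/2}\,\big(u\,(J_j\phi)^\dagger(g_j^<)^{-1}+o(1)\big)\:.
\end{align*}
A Haar distributed matrix has distinct eigenvalues almost surely. Hence, by Lemma~\ref{lemmahaar} and~\eqref{dL},
\[ \nu^{-1}\,\partial\L[\delta^>y]=(1+2b)\,\tau^2\,(J_j\phi)^\dagger\Big(\tau^2J_je_\ell+uu'\,(g_j^>)^{-1}g_k^>\,J_ke_\ell\Big)+o(1)\:, \]
where the error is bounded and tends to zero in probability. The matrices~$g^<$ have dropped out.

We multiply by $\epsilon^t\,w_j\,N^{-2}c_{jk}$, note that $\epsilon^t=\sign(t_j-t_k)$, and use~\eqref{cjk}. Summing over all pairs gives
\[ \psi^>_\ell=(1+2b)\,\nu N^{-2}\,\big(\psi_\ell(g^>)+o(1)\big) \]
with $\psi_\ell$ as in~\eqref{Phi} for the matrix~$M^{t,\tau}$. For the bra, the variation is $\dot\Lambda=(-\hat A\Psi^\dagger\gamma^0\phi)(\hat Be_\ell)^\dagger$, and the same computation gives the same formula for~$\psi^<_\ell$ with $g^>$ replaced by~$g^<$.

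Outside~$\G$, the rescaled insertions are bounded by a power of~$N$, so that this region is negligible by Lemma~\ref{lemmahaar}. On~$\G$, the matrices $g^>$ and $g^<$ become independent and Haar distributed. Thus the $\mu$-average of $|\Phi^>\ra\la\Phi^<|$, divided by $((1+2b)\nu N^{-2})^{2f}$, converges to $|\Phi\ra\la\Phi|$. Dividing by the trace finishes the proof.
\end{proof}

\section{The Gauge Average as a Sum over Paths}\label{secpaths}
\subsection{Networks}
For a detector~$j$, the operator $n_j=J_j^*J_j$ on~$\h$ is the density of two spinor components at~$p_j$. Let $\X_t$ be the complex span of these operators for all positions at time~$t$ and both types. Adding the two types and integrating, we see that $\X_t$ contains the operators of multiplication by smooth scalar functions at time~$t$, compressed to~$\h$. For operators $X_1,\dots,X_f$ we introduce the symmetric multilinear bracket
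\[ [X_1,\dots,X_f]=\sum_{\pi\in S_f}X_{\pi(1)}e_1\wedge\dots\wedge X_{\pi(f)}e_f\:. \]

\begin{Def}
A \emph{\textbf{network}} is a finite directed graph whose vertices are divided into layers $1,\dots,f$, such that every edge leads from one layer to the next, cyclically. Every vertex~$v$ carries a time~$t_v$ and an operator $X_v\in\X_{t_v}$. A closed path $(v_1,\dots,v_f)$ is \emph{\textbf{active}} at time~$t$ if each of its edges joins the past to the future.
\end{Def}

\begin{Prp}\label{prppath}
For every network there are detectors, at most $(\dim\h)^2$ for each vertex, and a matrix~$M$ such that for all~$t$,
\[ \Phi(M^t)=(-2)^{1-f}\sum_{\textup{active paths}}[X_{v_1},\dots,X_{v_f}]\:. \]
\end{Prp}
\begin{proof}
The space $\X_t$ is spanned by the densities at any dense set of positions. The positions which coincide with, or are lightlike to, finitely many given points form a null set. Choosing detectors one after the other, we can thus write $X_v=\sum_{j\in v}a_jn_j$ with pairwise non-lightlike detectors, where $j\in v$ indicates the detectors assigned to~$v$. Put $M_{jk}=a_j$ if $j\in v$, $k\in v'$, $t_v\neq t_{v'}$ and there is an edge from $v$ to~$v'$. All other entries are zero.

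Multiplying out~\eqref{Phi}, each term selects $f$ entries of~$M^t$. Averaging over the phase of~$g_j$ shows that $j$ must occur equally often as a first and as a second index. Hence the same number of entries is selected between any two consecutive layers. This number is one, and the entries form a closed path $(j_1,\dots,j_f)$.

Write $J_j\psi=(\la\phi_{ja}|\psi\ra)_{a=1,2}$. Apart from the product of the entries of~$M^t$, the terms belonging to this path add up to
\[ \sum_{a,c}\;\prod_{i=1}^f\big(g_{j_i}^{-1}g_{j_{i+1}}\big)_{a_ic_{i+1}}\;\det\big(\la\phi_{j_{i+1}c_{i+1}}|e_\ell\ra\big)_{i,\ell}\;\,\phi_{j_1a_1}\wedge\dots\wedge\phi_{j_fa_f}\:. \]
By the formula $\fint(g^{-1})_{aa'}\,g_{c'c}\,dg=\frac12\delta_{ac}\delta_{a'c'}$, the average of the product is $2^{1-f}\prod_i\delta_{a_ic_i}$. Shifting the rows of the determinant cyclically gives the sign $(-1)^{f-1}$. What remains is $[n_{j_1},\dots,n_{j_f}]$. We conclude by multilinearity.
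\end{proof}

\subsection{Acting on Individual Waves of the Sea}
We next choose $\Hf$ and~$\h$ such that $\X_t$ can move single particles. Fix the times $t_-=-T$ and $t_+=2T$. Let $K_1\supset K$ be a finite set of momenta, $\h_1\supset\h_0$ the space of all solutions with these momenta, and $\h_0^-$ the negative-energy part of~$\h_0$. Its dimension $n/2=2|K|$ is even.

\begin{Lemma}\label{lemmaaddress}
For every~$p$ there is a $p$-dimensional space $\mathfrak e\perp\h_1$ of negative-energy solutions, and a space $\h\supset\h_1\oplus\mathfrak e$ of dimension at most $3\dim\h_1+p$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For every~$t$, every linear map $\mathfrak e\to\h_1$ is the restriction of an operator in~$\X_t$.
\item There are $X_\pm\in\X_{t_\pm}$ which vanish on~$\mathfrak e$ and map $\h_0^-$ injectively into subspaces orthogonal to each other and to~$\h_1$.
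\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Q$ be a multiple of $\pi/L$ with $Q>2\max_{K_1}|\vec k|$. Choose momenta $\vec k_{\ell a}=(0,0,Q\,n_{\ell a})$ for $\ell=1,\dots,p$ and $a=1,\dots,4$, where the $n_{\ell a}$ are distinct positive odd integers. For momenta along the third axis, the Dirac Hamiltonian leaves the two eigenspaces of the third spin component invariant. In each of them, the negative-energy spinors of two different momenta are linearly independent. We can therefore choose normalized negative-energy plane waves with momenta $\vec k_{\ell1},\dots,\vec k_{\ell4}$ whose spinors form a basis of~$\C^4$. Let $e_\ell$ be half their sum, and let $\mathfrak e$ be the span of $e_1,\dots,e_p$. Let $\h$ be the sum of $\h_1$, $\mathfrak e$ and the space of all solutions with momenta in $K\pm(Q,0,0)$.

For~(i), fix~$\ell$ and multiply at time~$t$ by
\[ \sum_{a=1}^4\sum_{\vec k\in K_1}c_{a\vec k}\;e^{i(\vec k-\vec k_{\ell a})\cdot\vec x}\:. \]
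A wave of momentum $\vec k_{\ell'a'}$ is shifted to the momenta $\vec k+\vec k_{\ell'a'}-\vec k_{\ell a}$. Since $n_{\ell'a'}-n_{\ell a}$ is even, these occur in~$\h$ only if $(\ell',a')=(\ell,a)$. So the compressed operator annihilates $e_{\ell'}$ for $\ell'\neq\ell$. It maps $e_\ell$ into~$\h_1$, and the spinor at each momentum $\vec k\in K_1$ can be prescribed, because the four spinors form a basis. Summing over~$\ell$ gives~(i). For~(ii), multiply at time~$t_\pm$ by $e^{\pm iQx^1}$.
\end{proof}

\subsection{Realizing Polynomials}
Let $p$ be even. We set $\Hf=\mathfrak e\oplus\h_0^-$, so that $f=p+n/2$ is even. Let $\Y=\Hom(\mathfrak e,\h_1)$, and write $Y_{\ell,u}\in\Y$ for the map which sends $e_\ell$ to~$u$ and the other basis vectors to zero. The bracket with respect to $e_1,\dots,e_p$ extends linearly to a map $P\mapsto[P]\in\Lambda^p\h_1$ on homogeneous polynomials of degree~$p$ in commuting elements of~$\Y$. It satisfies
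\begin{equation}\label{rule}
[Y_{1,u_1}\cdots Y_{p,u_p}]=u_1\wedge\dots\wedge u_p\:,
\end{equation}
and it annihilates all products of the $Y_{\ell,u}$ in which an index~$\ell$ is repeated.

A \emph{formula} is an expression built from elements of~$\Y$, its \emph{leaves}, by taking products and sums of terms of equal degree. Some summands of degree at least two may be marked by a \emph{switching time} in~$[0,T]$. We assume that no marked summand contains another one. Let $P^t$ be the polynomial obtained from the formula~$P$ by deleting all summands with switching time larger than~$t$.

\begin{Prp}\label{prpformula}
For every formula~$P$ of degree~$p$ there are detectors and a matrix~$M$ such that
\[ \Phi(M^t)=[P^t]\wedge\Theta\qquad\text{for all }t\in[0,T]\:, \]
where $\Theta\neq0$ is a fixed vector in the Fock space over $\h_1^\perp$. The number of detectors is at most $(\dim\h)^2$ times the sum of $n/2$ and the number of leaves.
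\end{Prp}
\begin{proof}
We turn $P$ into a graph with $p$ layers whose vertices are the leaves. The terms of a sum are placed side by side. The factors of a product are placed one after the other, and every vertex in the last layer of a factor is joined to every vertex in the first layer of the next factor. The paths through this graph correspond to the monomials obtained by multiplying out. We append $n/2$ layers of one vertex each, carrying $X_-,X_+,X_-,X_+,\dots$, and join the last vertex to the first layer.

Vertices in odd layers are given the time~$t_-$, and those in even layers the time~$t_+$. There is one exception. In each marked summand we select one odd layer and give its vertices the switching time instead. Their neighbors all have time~$t_+$. Hence a path is active precisely if it avoids the summands deleted in~$P^t$. By Lemma~\ref{lemmaaddress}(i), each leaf is the restriction of an operator in the required space~$\X_{t_v}$, and we apply Proposition~\ref{prppath}.

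Since the $X_\pm$ vanish on~$\mathfrak e$, in each bracket they must act on the $n/2$ basis vectors of~$\h_0^-$. The leaves then act on~$\mathfrak e$. So the bracket factorizes, and $\Theta$ is a non-zero multiple of $[X_-,X_+,\dots,X_-,X_+]$, formed with a basis of~$\h_0^-$. In this bracket, different choices of the basis vectors acted on by~$X_+$ give linearly independent wedge products, by Lemma~\ref{lemmaaddress}(ii). Thus $\Theta\neq0$.
\end{proof}

\section{Extension to a Solution of the Causal Action Principle}\label{secmin}
Let $\P\subset\F$ be the manifold of orthogonal projections of rank two, multiplied by~$1/2$. Let $\overline C$ be the average of $x\otimes x$ over the unitarily invariant probability measure on~$\P$. A probability measure~$\tilde\rho$ on~$\P$ is a \emph{design} if $\int x\otimes x\,d\tilde\rho=\overline C$.

\begin{Prp}\label{prpdesign}
Every design is critical. If $\kappa\geq5/4$, every design is a global minimizer of the causal action.
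\end{Prp}
\begin{proof}
For $x,y\geq0$ the eigenvalues of~$xy$ are non-negative, so that $\L$ coincides with
\[ \L_0(x,y)=\tr\big((xy)^2\big)+b\,(\tr xy)^2\:. \]
For a design and $y\geq0$, the integral $\int\L(x,y)\,d\tilde\rho(x)$ is therefore a unitarily invariant quadratic form in~$y$. It is thus a combination of $(\tr y)^2$ and $\tr(y^2)$. Both are constant on~$\P$, and stationary there among operators of rank two and trace one. This proves criticality.

Now let $b\geq1$. Then $\L\geq\L_0$ on all of $\F\times\F$. For a compactly supported measure~$\rho'$, let $C_+$ and $C_-$ be the restrictions of $\int x\otimes x\,d\rho'$ to the symmetric and antisymmetric tensors, which have dimensions $d_\pm=N(N\pm1)/2$. Put $a=\int(\tr x)^2d\rho'$ and $a'=\int\tr(x^2)\,d\rho'$. Then $\Tr C_\pm=(a\pm a')/2$, and
\[ \Sact(\rho')\geq(b+1)\Tr C_+^2+(b-1)\Tr C_-^2\geq\frac{(b+1)(a+a')^2}{4d_+}+\frac{(b-1)(a-a')^2}{4d_-}\:. \]
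Call the right side $G(a,a')$. Operators in~$\F$ have at most two eigenvalues of either sign, so $a'\geq a/2$. The function $G$ is convex in~$a'$, and its $a'$-derivative at $a/2$ is non-negative because $d_+\leq3d_-$. Hence $\Sact(\rho')\geq a^2\,G(1,\frac12)$.

As $\L\geq0$, this bound extends to all measures by exhausting $\F$ with compact sets. The constraints imply $a\geq1$. For a design, $(a,a')=(1,\frac12)$, and $C_\pm$ are multiples of the identity by Schur's lemma. So all the inequalities become equalities.
\end{proof}

We now fix~$\varepsilon$ and a discrete laboratory with coupling~$\alpha$. For small $r>0$, let $V_r$ be the union of the cubes of volume $r^4w_j$ centered at the~$p_j$. We consider the slab $\mathscr M=[-2T,3T]\times\R^3/(2L\Z)^3$.

\begin{Prp}\label{prpsmooth}
There are smooth embeddings $\tilde F_r:\mathscr M\to\P$, designs $\tilde\rho_r$ with smooth positive densities on their images, and couplings $\alpha_r>0$ with the following property. At every time $t\notin\{t_1,\dots,t_d\}$ at which the discrete laboratory has $Z\neq0$, the operator $\sigma^t_{V_r}$ converges as $r\to0$ to the pre-state of the discrete laboratory.
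\end{Prp}
\begin{proof}
Being the barycenter of a measure of full support, $\overline C$ lies in the relative interior of the convex hull~$\mathscr C$ of $\{x\otimes x\,|\,x\in\P\}$. Choose $x_1,\dots,x_I\in\P$ such that the convex hull of the $x_i\otimes x_i$ contains a relative neighborhood of~$\overline C$. A smaller neighborhood is still covered after a small perturbation of the $x_i\otimes x_i$ within~$\mathscr C$. Fix $\vartheta>0$ so small that $(\overline C-\vartheta C')/(1-\vartheta)$ lies in this smaller neighborhood for all $C'\in\mathscr C$.

Assign the anchors $(j,\pm)$ and the links of the entries~$M_{kj}$ to the $j$-th cube. In each cube choose disjoint closed balls, one for each assigned point. Choose $I$ further disjoint balls outside~$V_r$. Since $\P$ is connected, there is a smooth map $\mathscr M\to\P$ which is constant on each ball, with value one half of the assigned projection, respectively~$x_i$. As $\dim\P>8$, Whitney's theorem~\cite[Chapter~2]{hirsch} provides an embedding~$\tilde F_r$ within distance~$r$ of this map.

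Let $W$ be the total weight of the anchors and links. Choose a smooth positive probability density~$\chi_0$ on~$\mathscr M$ which gives each ball in~$V_r$ the corresponding weight divided by~$W$, up to an error~$O(r)$. Let $\chi_1,\dots,\chi_I$ be smooth probability densities supported in the other balls. By the first paragraph, for small~$r$ there are $\vartheta_i\geq0$ with sum $1-\vartheta$ such that
\[ \tilde\rho_r=(\tilde F_r)_*\Big(\big(\vartheta\chi_0+\textstyle\sum_i\vartheta_i\chi_i\big)\,d^4x\Big) \]
is a design.

Put $c_r=\vartheta r^4/(4W)$ and $\alpha_r=\alpha/c_r$. For small~$r$, no cube meets the time slice at~$t$. Then $\T^t_{V_r}/c_r$ converges uniformly to the functional of the discrete laboratory. The insertions divided by~$c_r$ are uniformly bounded by~\eqref{dLbound}. They converge for almost all $(U_<,U_>)$, because $\partial\L$ is then continuous at each of the finitely many limiting pairs $(x,y)$. The factors~$c_r$ cancel in~\eqref{sigma}, and dominated convergence gives the result.
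\end{proof}

\section{Description of Entanglement and of the Dynamics}\label{secdyn}
The results obtained so far combine as follows. Let $P$ be a formula with $[P^t]\neq0$ for all $t\in[0,T]$. Proposition~\ref{prpformula} provides detectors and a matrix~$M$. The restriction of the state of $\Phi(M^t)$ to~$\h_0$ coincides with that of~$[P^t]$. Only finitely many matrices~$M^t$ occur, and $\Phi(M)$ is a polynomial in~$M$. We may therefore choose first~$\tau$, then~$\varepsilon$ (Theorem~\ref{thmgauge}), and then~$r$ (Proposition~\ref{prpsmooth}) so small that $\sigma^t_{V_r}$ restricted to~$\h_0$ is within~$\delta/2$ of the state of~$[P^t]$. This holds at all times which do not meet a cube, and the excluded times have measure less than~$\delta$ for small~$r$. By Propositions~\ref{prpdesign} and~\ref{prpsmooth}, the measure $\tilde\rho_r$ has the properties (a) and~(b). It remains to find a formula whose state on~$\h_0$ is within~$\delta/2$ of~$\sigma(t)$.

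\begin{proof}[Proof of Theorem~\ref{thmmain}]
Choose an even number $p>n$, and choose $K_1$ such that $\h_1=\h_0\oplus\h'$ with $\dim\h'\geq p+2^n$. A density operator commuting with the particle number has the form $\sum_ip_i|\Xi_i\ra\la\Xi_i|$ with at most $2^n$ orthonormal vectors $\Xi_i\in\Lambda^{k_i}\h_0$. Choose orthonormal vectors $\Xi_i'\in\Lambda^{p-k_i}\h'$. Then the density operator is the restriction to~$\h_0$ of the state of
\[ \sum_i\sqrt{p_i}\;\Xi_i\wedge\Xi'_i\in\Lambda^p\h_1\:. \]
By~\eqref{rule}, every vector in $\Lambda^p\h_1$ is the bracket of a sum of monomials.

Take a partition $0=T_0<\dots<T_R=T$ such that $\|\sigma(t)-\sigma(T_i)\|_1<\delta/2$ on $[T_i,T_{i+1}]$. Let $P_i$ be a formula whose bracket represents~$\sigma(T_i)$ in the above way. We set
\[ P=P_0+\sum_{i=1}^R\,(P_i-P_{i-1}) \]
and give the $i$-th summand the switching time~$T_i$. Then $[P^t]=[P_i]$ for $T_i\leq t<T_{i+1}$, as required.
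\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdyn}]
We divide $[0,T]$ into $R$ steps of length $h=T/R$. Let $\beta_1,\dots,\beta_n$ be an orthonormal basis of~$\h_0$. The indices $\ell=1,\dots,k$ are reserved for the physical particles. To each triple $(\varrho,i,a)$ with $0\leq\varrho\leq R$, $1\leq i\leq k$ and $1\leq a\leq n$ we assign a new index~$\ell$ and a new vector~$u$ from an orthonormal system in $\h_1\ominus\h_0$, and we put $z_{\varrho ia}=Y_{\ell,u}$. Define
\[ z_{\varrho i}(u)=\sum_a\la\beta_a|u\ra\,z_{\varrho ia}\quad(u\in\h_0)\:,\qquad\hat z_{\varrho ia}=\prod_{a'\neq a}z_{\varrho ia'}\:. \]
Up to terms with a repeated index, which do not contribute to the bracket,
\begin{equation}\label{wire}
z_{\varrho i}(u)\;\hat z_{\varrho ia}=\la\beta_a|u\ra\prod_{a'=1}^nz_{\varrho ia'}\:.
\end{equation}
For a product operator $O=O_1\otimes\dots\otimes O_k$ on $\h_0^{\otimes k}$ we set
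\[ W_\varrho(O)=\prod_{i=1}^k\;\sum_{a=1}^n\hat z_{\varrho-1,i,a}\;z_{\varrho i}(O_i\beta_a)\:. \]
By~\eqref{wire}, multiplication by $W_\varrho(O)$ turns $\prod_iz_{\varrho-1,i}(u_i)$ into $\prod_iz_{\varrho i}(O_iu_i)$, times the product of all variables of level $\varrho-1$. Expanding in matrix units, $H$ is a sum of at most $2k^2n^4$ product operators. Let $W_\varrho(H)$ be the corresponding sum, and consider the formula
\[ P=\prod_{i=1}^kz_{0i}(u_i)\;\cdot\;\prod_{\varrho=1}^R\Big(W_\varrho(1)-\mathrm{i}h\,W_\varrho(H)\Big)\;\cdot\;\prod_{i=1}^k\sum_{a=1}^n\hat z_{Ria}\,Y_{i,\beta_a}\:. \]
If its degree is odd, we multiply by one more variable with a new index and a new vector. The summand $-\mathrm{i}h\,W_\varrho(H)$ is given the switching time~$\varrho h$.

We apply~\eqref{wire} at each level and then~\eqref{rule}. Since $H$ commutes with permutations of the particles, we obtain for $\varrho h\leq t<(\varrho+1)h$
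\[ [P^t]=\Big((1-\mathrm{i}hH)^\varrho\,u_1\wedge\dots\wedge u_k\Big)\wedge\Theta'\:, \]
where $\Theta'$ is the wedge product of all the auxiliary vectors and does not depend on~$t$. As $\|H\|\leq n^2$,
\[ \big\|(1-\mathrm{i}hH)^\varrho-e^{-\mathrm{i}tH}\big\|\leq\tfrac12Rh^2n^4\,e^{Rh^2n^4/2}+hn^2\:. \]
Hence $R$ of the order $(1+T)^2n^4/\delta$ gives the required accuracy. The degree~$p$, the dimension of~$\h_1$ and the number of leaves are polynomial in $n$ and~$R$. Lemma~\ref{lemmaaddress} and Proposition~\ref{prpformula} then give polynomial bounds for $\dim\h$ and for the number of detectors. The three kinds of factors of~$P$ are the blocks in the statement.
\end{proof}

\begin{Remark}\label{rembose}{\bf(bosonic fields)} \em
In~\cite{FKR}, each bosonic field operator in a normal ordered product contributes one further insertion, namely a derivative of the surface layer integral in the direction of a fixed linearized solution. In Proposition~\ref{prpsmooth}, such an insertion is of the order~$c_r$. Unlike the fermionic insertions, it does not appear in~$Z$. As $r\to0$, the pre-state on the full field algebra therefore tends to the product of the fermionic pre-state computed above and the bosonic vacuum. The realization of excited bosonic states, and the computation of the state for a laboratory of macroscopic size, remain open.
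\end{Remark}

\end{document}
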